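\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P_\lambda}
\newcommand{\EE}{\mathbb E_\lambda}
\newcommand{\bP}{\bar{\mathbb P}_\lambda}
\newcommand{\bE}{\bar{\mathbb E}_\lambda}

\title[Einstein relation for balanced walks]{The Einstein relation for balanced random walks in ergodic and in degenerate environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the velocity of a random walk in a balanced random environment on $\Z^d$, $d\ge2$, under a weak field. For a field along a coordinate axis, we prove the Einstein relation in every stationary ergodic environment that satisfies a moment condition. No mixing is assumed. This is sharp: in every other direction the relation fails for some uniformly elliptic mixing environment. For i.i.d.\ environments, we prove the relation in all directions with no ellipticity assumption, which answers a question of Guo.

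The main tool is a maximum principle that bounds the density of the steady state uniformly in the strength of the field.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a particle has diffusion matrix $D$, and that a field of strength $\lambda$ in direction $\ell$ gives it a velocity $v_\lambda$. The Einstein relation states that
\begin{equation}\label{ER}\tag{ER}
\lim_{\lambda\to0}\frac{v_\lambda}{\lambda}=D\ell .
\end{equation}
Lebowitz and Rost \cite{LR} showed that, in an ergodic medium, a change of measure gives the corresponding statement at times of order $\lambda^{-2}$. The velocity, however, is defined by letting time tend to infinity first. On longer time scales the field may steer the particle into rare parts of the medium and keep it there.

In dimensions $d\ge2$ this has been excluded by means of regeneration times, which require an environment that is i.i.d.\ or has finite range of dependence. For reversible models see \cite{KO,GMP,GGN,MP} and the recent quantitative result \cite{BX}. The closest work to ours is that of Guo \cite{Guo}, who proved \eqref{ER} for a nonreversible model, the walk in an i.i.d.\ uniformly elliptic balanced environment. More general ergodic media have been treated in dimension one \cite{LD,FS}, where the velocity is explicit.

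The invariance principle for balanced walks needs much less. It holds in ergodic environments under uniform ellipticity \cite{La} or a moment condition \cite{GZ}, and in i.i.d.\ environments without ellipticity \cite{BD}. Guo asked whether \eqref{ER} survives the loss of uniform ellipticity, and whether the convergence of steady states behind it holds for general environments and perturbations \cite[Section~8, Questions 1 and 4]{Guo}. We answer the first question positively. For the second, we find which perturbations of a balanced environment have a linear response under ergodicity alone.

The model is the following. Let $d\ge2$, let $o$ be the origin, and put $V=\{\pm e_1,\dots,\pm e_d\}$. An \emph{environment} is a function $p:\Z^d\times V\to[0,1]$ whose rows $p(x,\cdot)$ sum to one. We write $P^x_p$ and $E^x_p$ for the law and expectation of the Markov chain $(X_n)$ that starts at $x$ and jumps from $y$ to $y+e$ with probability $p(y,e)$. The superscript is omitted when $x=o$.

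Let $\omega$ be a \emph{balanced} environment, that is, $\omega(x,e)=\omega(x,-e)$ for all $x,e$. As in \cite{Guo}, we perturb it to
\[
\omega^\lambda=\omega+\lambda\xi,\qquad\lambda\in[0,1),
\]
where
\[
\sum_e\xi(x,e)=0,\qquad|\xi(x,e)|\le\omega(x,e).
\]
If $\omega$ is uniformly elliptic and $\xi$ is bounded, the last inequality only fixes the unit of $\lambda$. The local drift of $\omega^\lambda$ at $x$ is $\lambda b(x)$, where
\[
b(x)=\sum_e\xi(x,e)\,e .
\]
The \emph{field in direction} $\ell\in S^{d-1}$ is the perturbation
\begin{equation}\label{field}
\xi(x,e)=\omega(x,e)\,\ell\cdot e .
\end{equation}

The pairs $\zeta=(\omega,\xi)$ form a compact metric space $\Omega$, on which $\Z^d$ acts by shifts $\theta^x$. Throughout, $\cP$ is a stationary ergodic probability measure on $\Omega$, and $\PP=\cP\otimes P_{\omega^\lambda}$ is the annealed law. We write $\cP f$ or $\cP[f]$ for the integral of $f$, and likewise for other measures.

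We use two conditions. The first is a moment condition, which holds in every uniformly elliptic environment:
\begin{equation}\label{M}\tag{M}
\cP W<\infty,\qquad\text{where } W=\prod_{i=1}^d\omega(o,e_i)^{-1}.
\end{equation}
The second says that the drifts lie on one ray. There are deterministic $\ell\in S^{d-1}$ and $\delta\in(0,1]$ such that, almost surely,
\begin{equation}\label{R}\tag{R}
b(o)=\gamma\ell\quad\text{for some }\gamma=\gamma(\zeta)\ge\delta\sum_e\omega(o,e)(\ell\cdot e)^2 .
\end{equation}

\subsection{Results}
The environment seen from the particle is the Markov chain $\bar\zeta_n=\theta^{X_n}\zeta$. Its transition operator is
\[
\Pi_\lambda f(\zeta)=\sum_e\omega^\lambda(o,e)f(\theta^e\zeta).
\]

\begin{theorem}\label{main}
Let $\cP$ be stationary and ergodic, and assume \eqref{M} and \eqref{R}.
\begin{enumerate}
\item[(a)] For every $\lambda\in[0,1)$ there is a unique $\Pi_\lambda$-invariant probability measure $\cQ_\lambda\ll\cP$. It is ergodic and equivalent to $\cP$. For all measurable $f\ge0$,
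\begin{equation}\label{dens}
\cQ_\lambda f\le\frac{C_d}{\delta(1-\lambda)}\,\cP[f^dW]^{1/d},
\end{equation}
where $C_d$ depends only on $d$.
\item[(b)] For every bounded measurable $f$, the function $\lambda\mapsto\cQ_\lambda f$ is continuous on $[0,1)$.
\item[(c)] $\PP$-almost surely, $X_n/n\to v_\lambda=\lambda\,\cQ_\lambda[b(o)]$. In particular,
\[
\lim_{\lambda\to0}\frac{v_\lambda}{\lambda}=\cQ_0[b(o)].
\]
\end{enumerate}
\end{theorem}

The measure $\cQ=\cQ_0$ is the invariant measure of \cite{La,GZ}. By the martingale central limit theorem, the unperturbed walk has diffusion matrix
\[
D=\operatorname{diag}(D_1,\dots,D_d),\qquad D_i=2\cQ[\omega(o,e_i)].
\]

\begin{corollary}[Einstein relation without mixing]\label{corER}
In every stationary ergodic balanced environment satisfying \eqref{M}, the relation \eqref{ER} holds for the field \eqref{field} in each coordinate direction $\ell\in V$.
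\end{corollary}

Condition \eqref{R} cannot be dropped, even for mixing environments. Call a possible value $s$ of $\zeta_x=(\omega(x,\cdot),\xi(x,\cdot))$ a \emph{site type} if its $\omega$-entries are all positive. Let $b_s$ be the corresponding value of $b(x)$.

\begin{theorem}\label{sharp}
Let $s,s'$ be site types such that $b_s\ne0$ and $b_{s'}$ is not a positive multiple of $b_s$. There are a unit vector $u$ and a law $\cP$ on $\{s,s'\}^{\Z^d}$, which is a factor of an i.i.d.\ field, such that $u\cdot\cQ[b(o)]>0$, whereas for every $\lambda\in(0,1)$,
\[
\limsup_{n\to\infty}\frac{u\cdot X_n}{n}\le0\qquad\PP\text{-almost surely}.
\]
\end{theorem}

\begin{corollary}\label{class}
\leavevmode
\begin{enumerate}
\item[(a)] The relation \eqref{ER} holds in direction $\ell$ for all ergodic uniformly elliptic balanced environments if and only if $\ell\in V$.
\item[(b)] Let $S$ be a finite set of site types. The velocity exists and satisfies $v_\lambda/\lambda\to\cQ[b(o)]$ for all ergodic laws on $S^{\Z^d}$ if and only if the vectors $b_s$, $s\in S$, all vanish or are all positive multiples of one unit vector.
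\end{enumerate}
\end{corollary}

In an i.i.d.\ environment, neither the direction of the field nor ellipticity matters. Suppose that $\omega$ is i.i.d., balanced and \emph{genuinely $d$-dimensional}, meaning that $\cP(\omega(o,e_i)>0)>0$ for each $i$. Berger and Deuschel \cite[Theorem~1.1]{BD} proved that, for almost every $\omega$, the diffusively rescaled walk converges under $P_\omega$ to a Brownian motion with a deterministic nondegenerate covariance matrix $D=\operatorname{diag}(D_1,\dots,D_d)$.

\begin{theorem}[Einstein relation without ellipticity]\label{iid}
Let $\omega$ be i.i.d., balanced and genuinely $d$-dimensional, and let $\xi$ be the field \eqref{field}. For all $\ell\in S^{d-1}$ and $\lambda\in(0,1/2]$, the ratio $X_n/n$ converges $\PP$-almost surely to a deterministic vector $v_\lambda$. Moreover, \eqref{ER} holds uniformly in $\ell$.
\end{theorem}

The proof of Theorem~\ref{main} uses neither regeneration times nor a change of measure. It rests on the fact that the constant in \eqref{dens} stays bounded as $\lambda\to0$. At $\lambda=0$ such a bound comes from the discrete Alexandrov--Bakelman--Pucci estimate \cite{La,KT,GZ}, but in the presence of a drift this estimate is useful only up to distance $1/\lambda$. At larger distances the coordinate $\ell\cdot x$ behaves like time. This suggests the parabolic estimate of Krylov and Tso \cite{Kr,Ts}, a discrete version of which was used for time-dependent balanced environments in \cite{DGR}. We adapt Tso's contact argument to a ``time'' coordinate that can also move backwards, by touching with a linear function plus an exponential. A different use of a positive drift in such estimates appears in \cite{Vi}.

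Theorem~\ref{sharp} uses rare obstacles on infinitely many scales, in the spirit of \cite{BDu}. For Theorem~\ref{iid} we combine a variant of the maximum principle of \cite{BD} with the regeneration times of \cite{SZ}.

Section~\ref{secmax} contains the maximum principle. Theorems~\ref{main} and~\ref{sharp} are proved, with their corollaries, in Sections~\ref{secmain} and~\ref{secsharp}. Sections~\ref{secdeg} and~\ref{secreg} prepare the proof of Theorem~\ref{iid}, which is completed in Section~\ref{seciid}. Positive constants $c,C$ may change from line to line and never depend on $\lambda$. Constants $c_d,C_d$ depend only on $d$.

\section{A maximum principle}\label{secmax}

For an environment $p$ and a finite set $U\subset\Z^d$, let
\[
L_pg(x)=\sum_ep(x,e)\bigl(g(x+e)-g(x)\bigr),\qquad T_U=\inf\{n\ge0:X_n\notin U\}.
\]
Fix a unit vector $\ell$ and write $x^\perp=x-(\ell\cdot x)\ell$.

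\begin{proposition}\label{abp}
Let $\mu\in(0,1]$ and $R\ge1$. Suppose that at every $x\in U$ we have $|x^\perp|\le R$, $\prod_ip(x,e_i)>0$, and
\begin{equation}\label{axial}
\sum_ep(x,e)\,e\in\R\ell,\qquad\sum_ep(x,e)\exp(-\mu\ell\cdot e)\le1 .
\end{equation}
Then for every $f:U\to[0,\infty)$,
\[
\max_{x\in U}E^x_p\sum_{n<T_U}f(X_n)\le C_d\biggl(\frac{R^{d-1}}{\mu}\sum_{x\in U}\frac{f(x)^d}{\prod_ip(x,e_i)}\biggr)^{1/d}.
\]
\end{proposition}

\begin{proof}
Let $g(x)=E^x_p\sum_{n<T_U}f(X_n)$. This is finite, because $U$ is finite and $p(\cdot,e_1)>0$ on $U$. We have $g=0$ outside $U$ and $L_pg=-f$ in $U$. We may assume that $M=\max g$ is positive. Let $\bar U$ consist of $U$ and its neighbours, and set
\[
A=\Bigl\{(q,a)\in\ell^\perp\times\R:\ |q|\le\frac{M}{8R},\ \frac M4<a<\frac{3M}4\Bigr\}.
\]
The $d$-dimensional volume of $A$ is $c_dM^d/R^{d-1}$.

Let $(q,a)\in A$. Since $|y^\perp|\le2R$ on $\bar U$, we have $0<a+q\cdot y<M$ there. Hence
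\[
t=\max_{y\in\bar U}\,\bigl(g(y)-a-q\cdot y\bigr)\exp(\mu\ell\cdot y)
\]
is positive, and the maximum is attained in $U$. For $x\in U$, let $A_x$ be the set of $(q,a)\in A$ for which it is attained at $x$. These sets are relatively closed and cover $A$. We bound their volumes.

For $(q,a)\in A_x$, the function
\[
\varphi(y)=a+q\cdot y+t\exp(-\mu\ell\cdot y)
\]
satisfies $\varphi\ge g$ on $\bar U$ and $\varphi(x)=g(x)$. Since $q\perp\ell$ and $t>0$, \eqref{axial} gives $L_p\varphi(x)\le0$. Therefore
\[
\sum_ep(x,e)\,(\varphi-g)(x+e)\le f(x).
\]
Every term of the sum is nonnegative, so
\begin{equation}\label{box}
0\le\varphi(x+e_i)-g(x+e_i)\le\frac{f(x)}{p(x,e_i)},\qquad i=1,\dots,d.
\end{equation}

Put $s=g(x)-a-q\cdot x$, and define $w\in\R^d$ by $w_i=1-\exp(-\mu\ell_i)$. Then $s=t\exp(-\mu\ell\cdot x)$ and
\[
\varphi(x+e_i)=g(x)+q_i-sw_i .
\]
By \eqref{box}, the affine map $(q,a)\mapsto q-sw$ sends $A_x$ into a fixed box with side lengths $f(x)/p(x,e_i)$. The map $(q,a)\mapsto(q,s)$ preserves volume. The map $(q,s)\mapsto q-sw$, from $\ell^\perp\times\R$ to $\R^d$, multiplies volume by $|w\cdot\ell|$. Since $z(1-e^{-z})\ge z^2/2$ for $|z|\le1$,
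\[
w\cdot\ell=\sum_i\ell_i\bigl(1-\exp(-\mu\ell_i)\bigr)\ge\frac\mu2 .
\]
Consequently,
\[
\frac{c_dM^d}{R^{d-1}}\le\sum_{x\in U}\operatorname{vol}(A_x)\le\frac2\mu\sum_{x\in U}\frac{f(x)^d}{\prod_ip(x,e_i)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We apply Proposition~\ref{abp} in a cylinder of radius $R$ and length $2\mu R^2$, with $\mu$ of order $\lambda$. The factor $\mu$ in the volume of the cylinder cancels the factor $1/\mu$ in the estimate.

\begin{proof}[Proof of Theorem~\ref{main}]
1. \emph{Occupation measures.} Let $\lambda\in(0,1)$ and $\mu=\delta\lambda/2$. By \eqref{M}, almost surely all entries of $\omega^\lambda\ge(1-\lambda)\omega$ are positive. We use $e^{-z}\le1-z+z^2$ for $|z|\le1$, together with $\omega^\lambda\le2\omega$ and \eqref{R}, to get
\[
\sum_e\omega^\lambda(o,e)\exp(-\mu\ell\cdot e)\le1-\mu\lambda\gamma+2\mu^2\sum_e\omega(o,e)(\ell\cdot e)^2\le1 .
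\]
By stationarity, $p=\omega^\lambda$ almost surely satisfies \eqref{axial} at every site.

For $R\ge2/\mu$, let
\[
U=\{x\in\Z^d:|x^\perp|<R,\ |\ell\cdot x|<\mu R^2\},\qquad T=T_U .
\]
Then $|U|\le C_d\mu R^{d+1}$. For measurable $f\ge0$ on $\Omega$, Proposition~\ref{abp}, Jensen's inequality and stationarity give
\begin{equation}\label{occ}
\EE\sum_{n<T}f(\bar\zeta_n)\le\frac{C_d}{1-\lambda}\Bigl(\frac{R^{d-1}|U|}{\mu}\,\cP[f^dW]\Bigr)^{1/d}\le\frac{C_dR^2}{1-\lambda}\,\cP[f^dW]^{1/d}.
\end{equation}
In particular, $\EE T<\infty$.

To bound $\EE T$ from below, write
\begin{equation}\label{doob}
X_n=M_n+\lambda\sum_{k<n}b(X_k),
\end{equation}
where $(M_n)$ is a martingale with bounded increments and $\EE|M_n|^2\le n$. Let $m=\lfloor\delta R^2/4\rfloor$. For $n\le m$, the last term in \eqref{doob} is parallel to $\ell$, and its length is at most $\lambda m\le\mu R^2/2$ because $|b|\le1$. As $\mu R^2/2\ge R$, the event $T\le m$ forces $\max_{n\le m}|M_n|\ge R$. By Doob's inequality this has probability at most $1/4$. Thus
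\begin{equation}\label{time}
\EE T\ge\tfrac34(m+1)\ge\tfrac3{16}\delta R^2 .
\end{equation}
By \eqref{occ} and \eqref{time}, the probability measures
\[
\nu_Rf=\frac1{\EE T}\,\EE\sum_{n<T}f(\bar\zeta_n)
\]
satisfy the bound \eqref{dens}.

\smallskip
2. \emph{Existence.} Let $\cQ_\lambda$ be a weak limit point of $\nu_R$ as $R\to\infty$. For continuous $f$, the function $\Pi_\lambda f$ is continuous, and
\[
|\nu_R(\Pi_\lambda f-f)|=\frac{|\EE[f(\bar\zeta_T)-f(\bar\zeta_0)]|}{\EE T}\longrightarrow0 .
\]
Hence $\cQ_\lambda$ is invariant. It satisfies \eqref{dens} for continuous $f\ge0$. Continuous functions are dense in $L^d$ of the finite measure $\cQ_\lambda+W\cP$, so \eqref{dens} extends to bounded measurable $f\ge0$. By monotone convergence it extends to all $f\ge0$. In particular, $\cQ_\lambda\ll\cP$.

Next let $\lambda_0\in[0,1)$, and let $\lambda\to\lambda_0$ through positive values. We have $\|\Pi_\lambda f-\Pi_{\lambda_0}f\|_\infty\le|\lambda-\lambda_0|\,\|f\|_\infty$. The same argument therefore shows that
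\begin{equation}\label{limit}
\begin{gathered}
\text{every weak limit point of $\cQ_\lambda$ is $\Pi_{\lambda_0}$-invariant}\\
\text{and satisfies \eqref{dens} with $\lambda_0$ in place of $\lambda$.}
\end{gathered}
\end{equation}
Taking $\lambda_0=0$ gives the measure $\cQ_0$.

\smallskip
3. \emph{Ergodicity and uniqueness.} This is Kozlov's argument \cite{Ko}. The density $\Phi$ of any $\Pi_\lambda$-invariant probability measure $\cQ'\ll\cP$ satisfies
\[
\Phi(\zeta)=\sum_e\Phi(\theta^{-e}\zeta)\,\omega^\lambda(-e,e)\qquad\cP\text{-a.s.}
\]
The coefficients are positive, so $\{\Phi=0\}$ is shift invariant up to null sets. By ergodicity of $\cP$ it is null, and $\cQ'$ is equivalent to $\cP$. In the same way, a set $B$ with $\Pi_\lambda1_B=1_B$ almost surely is shift invariant, and hence trivial. So $\cQ'$ is ergodic for the chain. Two equivalent ergodic measures coincide, which proves (a).

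\smallskip
4. \emph{Continuity and the velocity.} By \eqref{limit} and uniqueness, $\lambda\mapsto\cQ_\lambda f$ is continuous whenever $f$ is continuous. For bounded measurable $f$, choose continuous $f_j$ with $\cP[|f-f_j|^dW]\to0$. By \eqref{dens}, $\cQ_\lambda f_j\to\cQ_\lambda f$ locally uniformly in $\lambda\in[0,1)$. This proves (b).

In \eqref{doob}, $M_n/n\to0$ almost surely. The ergodic theorem gives $n^{-1}\sum_{k<n}b(X_k)\to\cQ_\lambda[b(o)]$ almost surely under $\cQ_\lambda\otimes P_{\omega^\lambda}$, and this measure is equivalent to $\PP$. Together with (b), this proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corER}]
For the field \eqref{field},
\begin{equation}\label{bfield}
b(o)=\bigl(2\omega(o,e_i)\,\ell_i\bigr)_{1\le i\le d},\qquad\text{so that}\qquad\cQ[b(o)]=D\ell .
\end{equation}
If $\ell\in V$, then \eqref{R} holds with $\delta=1$. Now apply Theorem~\ref{main}(c).
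\end{proof}

\begin{remark}
Theorem~\ref{main} is not restricted to weak drifts. Let $p$ be any ergodic environment with entries at least $\kappa>0$, whose local drifts lie in $\{t\ell:t\ge t_0\}$ for some $t_0>0$. Put $\omega(x,e)=\frac12(p(x,e)+p(x,-e))$, $\lambda=1-\kappa$ and $\xi=(p-\omega)/\lambda$. Then $|\xi|\le\omega$, and \eqref{M} and \eqref{R} hold. So the walk in $p$ has an equivalent invariant measure with density in $L^{d/(d-1)}$, and a deterministic velocity.
\end{remark}

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose a unit vector $u$ with
\[
u\cdot b_s>0\ge u\cdot b_{s'} .
\]
If $b_{s'}=0$, take $u$ parallel to $b_s$. Otherwise take it parallel to $b_s/|b_s|-b_{s'}/|b_{s'}|$. In this section, $x^\perp=x-(u\cdot x)u$.

\smallskip
1. \emph{The environment.} Let $n$ range over the powers of two that exceed a large number $n_0$. Define the plate
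\[
H_n=\{x\in\Z^d:0\le u\cdot x\le n^2,\ |x^\perp|\le2n^4\}.
\]
Independently for all $n$ and all $z\in\Z^d$, declare $z$ to be an \emph{$n$-centre} with probability $n^{-3-4(d-1)}$. Let $H$ be the union of the sets $z+H_n$ over all $n$ and all $n$-centres $z$. Put $\zeta_x=s'$ for $x\in H$, and $\zeta_x=s$ otherwise. The resulting law $\cP$ is a factor of an i.i.d.\ field, so it is mixing. Also,
\[
\cP(o\in H)\le\sum_n|H_n|\,n^{-3-4(d-1)}\le C/n_0 .
\]

We claim that $\cQ(o\in H)\le C\,\cP(o\in H)^{1/d}$, with $C$ independent of $n_0$. If $s$ and $s'$ have the same $\omega$-row, then $\cQ=\cP$ and the claim is clear. Otherwise $\zeta$ is a function of $\omega$. The claim is then \eqref{dens} at $\lambda=0$, applied to $\omega$ with the field in direction $e_1$. It follows that $u\cdot\cQ[b(o)]>0$ once $n_0$ is large.

\smallskip
2. \emph{A plate is met in a positive fraction of the slabs.} Fix $\lambda$ and one of the scales $n$. For $j\ge0$, let
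\[
T_j=\inf\{t\ge0:u\cdot X_t\ge3n^3j\}.
\]
Condition on $T_j<\infty$ and on the path up to time $T_j$, and write $y=X_{T_j}$. This path has used only rows at sites $x$ with $u\cdot x<3n^3j$. Since $u\cdot x\ge0$ on every plate $H_m$, these rows are determined by the centres, of all scales, in the same half-space. So the centres in the complementary half-space keep their original law.

There are at least $cn^{3+4(d-1)}$ sites $z$ with
\[
n^3\le u\cdot z-3n^3j\le2n^3,\qquad|(z-y)^\perp|\le n^4 .
\]
With conditional probability at least $c$, one of them is an $n$-centre.

\smallskip
3. \emph{Crossing a plate is slow.} Fix an environment with such a centre $z$, and consider the $n^4/32$ steps that follow $T_j$. During this time $|(X_t-z)^\perp|\le2n^4$. Hence $X_t\in H$ whenever $0\le u\cdot(X_t-z)\le n^2$.

Suppose that $T_{j+1}$ occurs within these steps. Then there is a time interval in which all steps start in $H$ and $u\cdot X$ increases by more than $n^2-1\ge n^2/2$. The drift of $u\cdot X$ is nonpositive in $H$. So the martingale part of $u\cdot(X_{T_j+\cdot}-y)$ reaches absolute value $n^2/4$. By Doob's inequality, this has quenched probability at most $(n^4/32)/(n^2/4)^2=1/2$.

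Thus, on $\{T_j<\infty\}$,
\[
\PP\bigl(T_{j+1}-T_j>n^4/32\bigm|X_0,\dots,X_{T_j}\bigr)\ge c,
\]
with $c$ independent of $n$ and $j$. By the strong law for martingales, almost surely either some $T_j$ is infinite or $\liminf_jT_j/j\ge cn^4$. Since $u\cdot X_t<3n^3(j+1)$ for $t<T_{j+1}$, in both cases
\[
\limsup_{t\to\infty}\frac{u\cdot X_t}{t}\le\frac Cn .
\]
Let $n\to\infty$.
\end{proof}

\begin{remark}
In this environment the steady states do not converge to $\cQ$. Indeed, by \eqref{doob} and Fatou's lemma, every weak limit point $\cQ'$ of the Ces\`aro averages of the $\PP$-laws of $\bar\zeta_n$ satisfies $u\cdot\cQ'[b(o)]\le0$, for every $\lambda>0$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{class}]
(a) Sufficiency is Corollary~\ref{corER}. If $\ell\notin V$, then $\ell_i\ell_j\ne0$ for some $i\ne j$. Take two positive balanced rows with different ratios $\omega(e_i)/\omega(e_j)$. By \eqref{bfield}, the field gives them linearly independent drifts, so Theorem~\ref{sharp} applies.

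(b) If all $b_s$ vanish, then the walk is a martingale and $v_\lambda=0$. If they are positive multiples of one unit vector, then \eqref{R} holds with $\delta=\min_s|b_s|$, and Theorem~\ref{main} applies. In every other case $S$ contains a pair as in Theorem~\ref{sharp}.
\end{proof}

\section{Estimates without ellipticity}\label{secdeg}

From now on we work under the assumptions of Theorem~\ref{iid}. Constants do not depend on $\ell$ or on $\lambda\in[0,1/2]$.

Let $N^i_n$ be the number of steps along the $i$th axis among the first $n$ steps. Let $S^1,\dots,S^d$ be independent walks on $\Z$, independent of $\omega$, where $S^i$ has steps $\pm1$ with probabilities $(1\pm\lambda\ell_i)/2$. The walk in $\omega^\lambda$ can be generated as follows. At $x$, choose the axis $i$ with probability $2\omega(x,e_i)$, and move along it by the next unused step of $S^i$. Then
\begin{equation}\label{clock}
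X_n\cdot e_i=S^i(N^i_n).
\end{equation}
So we have to show that the frequencies $N^i_n/n$ converge, and that their limits are close to $D_i$ when $\lambda$ is small.

\subsection{Waiting for a step along a given axis}
Define
\[
m_\lambda(x)=\min\bigl\{m:P^x_{\omega^\lambda}(N^i_m\ge1)\ge\tfrac12\text{ for all }i\bigr\}.
\]
The event $\{m_\lambda(x)\le n\}$ depends only on the rows within distance $n$ of $x$. The next lemma extends the tail estimate of \cite[Section~2]{BD} to biased walks.

\begin{lemma}\label{wait}
For all $n\ge1$, we have $\cP(m_\lambda(o)>n)\le C\exp(-cn^{1/3})$.
\end{lemma}

\begin{proof}
By Markov's inequality, it suffices to prove this bound for $\PP(N^i_n=0)$. Let $r=\lfloor n^{1/3}\rfloor$. When the walk leaves a site for the first time, it uses the $i$th axis with conditional annealed probability $\alpha=2\cP[\omega(o,e_i)]>0$. So the probability that $N^i_n=0$ while $X_0,\dots,X_{n-1}$ take at least $r$ values is at most $(1-\alpha)^r$.

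If they take fewer than $r$ values, then by \eqref{clock} some $S^j$ stays in $[-r,r]$ for its first $\lfloor n/d\rfloor$ steps. The atoms of $S^j(m)$ are at most $C/\sqrt m$. Hence, from any starting point, $S^j$ leaves $[-r,r]$ within $Cr^2$ steps with probability at least $1/2$. This case therefore has probability at most $C\exp(-cn/r^2)$.
\end{proof}

\subsection{Time spent in a sparse set}
In the rest of this section $\lambda=0$ and $m(x)=m_0(x)$. Let $B_R=\{x\in\Z^d:|x|<R\}$. The following lemma is a variant of the maximum principle in \cite[Section~3]{BD}, and it uses their idea of running the walk until all axes have been tried.

\begin{lemma}\label{sparse}
Let $\omega$ be balanced, with $m(x)\le R$ for all $x\in B_R$. For $F\subset\Z^d$, put
\[
Y(x)=m(x)^{2d}\chi(x),\qquad\chi(x)=1_{\{\operatorname{dist}(x,F)\le m(x)\}} .
\]
Then
\[
\max_xE^x_\omega\sum_{n<T_{B_R}}1_F(X_n)\le C_dR\Bigl(\sum_{x\in B_R}Y(x)\Bigr)^{1/d}.
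\]
\end{lemma}

\begin{proof}
Let $g(x)$ be the expectation on the left. It is finite because $|X_n|^2-n$ is a martingale. We have $g\ge0$, $g=0$ outside $B_R$, and $L_\omega g\ge-1_F$ on all of $\Z^d$. Assume that $M=\max g>0$.

Let $q\in\R^d$ with $|q|<M/(4R)$. The maximum of $g(y)-q\cdot y$ over $|y|\le2R$ is at least $3M/4$, while the values outside $B_R$ are less than $M/2$. So the maximum is attained at some $x\in B_R$. Let $A_x$ be the set of such $q$ for which it is attained at $x$.

For $q\in A_x$, the function
\[
w_q(y)=g(x)+q\cdot(y-x)-g(y)
\]
is nonnegative for $|y|\le2R$, vanishes at $x$, and satisfies $L_\omega w_q\le1_F$. Write $m=m(x)$. The walk from $x$ stays in $\{|y|\le2R\}$ for $m$ steps, so $w_q(X_m)\ge0$ and $E^x_\omega w_q(X_m)\le m\chi(x)$.

Take $q,q'\in A_x$, and let
\[
Z=(q-q')\cdot(X_m-x)=w_q(X_m)-w_{q'}(X_m).
\]
Then $E^x_\omega|Z|\le2m\chi(x)$ and $|Z|\le m|q-q'|$. The coordinates of the walk are orthogonal martingales, and $E^x_\omega N^i_m\ge1/2$. Hence
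\[
\tfrac12|q-q'|^2\le\sum_i(q_i-q_i')^2\,E^x_\omega N^i_m=E^x_\omega Z^2\le2m^2\chi(x)\,|q-q'| .
\]
So $A_x$ has diameter at most $4m^2\chi(x)$ and volume at most $C_dY(x)$. The sets $A_x$ cover a ball of radius $M/(4R)$, and the lemma follows.
\end{proof}

\subsection{Concentration of the quenched frequencies}

\begin{proposition}\label{conc}
For every $\varepsilon\in(0,1)$, $a>0$ and $i$, as $k\to\infty$,
\[
\cP\bigl(|k^{-1}E_\omega N^i_k-D_i|>\varepsilon\bigr)=O(k^{-a}).
\]
\end{proposition}

\begin{proof}
Let $g_r(x)=r^{-1}E^x_\omega N^i_r$. We have $E_\omega N^i_r=E_\omega(X_r\cdot e_i)^2$, and the variables $(X_r\cdot e_i)^2/r$ are uniformly integrable by Azuma's inequality. So the invariance principle of \cite{BD} gives $g_r(o)\to D_i$ almost surely. Thus the set
\[
F_r=\{x:|g_r(x)-D_i|>\varepsilon/4\}
\]
satisfies $\cP(o\in F_r)\to0$. Define $Y$ as in Lemma~\ref{sparse}, with $F=F_r$. For every $K$,
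\[
\cP[Y(o)]\le\cP\bigl[m(o)^{2d}1_{\{m(o)>K\}}\bigr]+K^{2d}(2K+1)^d\,\cP(o\in F_r).
\]
Let $\eta>0$ be small, to be chosen in terms of $\varepsilon$ and $d$. By Lemma~\ref{wait}, we can fix $r$ such that $\cP[Y(o)]\le\eta$.

By the Markov property,
\[
\sum_{n<k}E_\omega g_r(X_n)=\frac1r\sum_{n<k}E_\omega[N^i_{n+r}-N^i_n],
\]
which differs from $E_\omega N^i_k$ by at most $r$. Let $R=\lceil2\sqrt{k/\varepsilon}\,\rceil$. Then $P_\omega(T_{B_R}\le k)\le k/R^2\le\varepsilon/4$. Since $g_r$ and $D_i$ lie in $[0,1]$,
\begin{equation}\label{split}
|k^{-1}E_\omega N^i_k-D_i|\le\frac rk+\frac\varepsilon2+\frac1kE_\omega\sum_{n<T_{B_R}}1_{F_r}(X_n).
\end{equation}

Let $s=\lfloor R^{1/(10d)}\rfloor$, and take $k$ so large that $s\ge r$. By Lemma~\ref{wait}, $m(x)\le s$ throughout $B_R$, except with probability $CR^d\exp(-cs^{1/3})$.

The variable $Y(x)1_{\{m(x)\le s\}}$ is at most $s^{2d}$, and it depends only on the rows within distance $2s$ of $x$. Its sum over $x\in B_R$ is therefore a function of at most $C_dR^d$ independent rows, and changing one row changes the sum by at most $C_ds^{3d}$. By the bounded differences inequality, the sum is at most $C_d\eta R^d$, except with probability $\exp(-c\eta^2R^d/s^{6d})$.

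Both exceptional probabilities are $O(k^{-a})$. Outside the exceptional events, Lemma~\ref{sparse} bounds the last term of \eqref{split} by
\[
C_d\eta^{1/d}R^2/k\le C_d\eta^{1/d}/\varepsilon .
\]
Choose $\eta$ so that this is at most $\varepsilon/4$. Then the right side of \eqref{split} is at most $\varepsilon$ for large $k$.
\end{proof}

\section{Regenerations}\label{secreg}

Now let $\lambda>0$. After permuting and reflecting the axes, we may assume that $\ell_1=\max_i|\ell_i|$. Put $\beta=\lambda\ell_1$, so that $\lambda/\sqrt d\le\beta\le\lambda$. Following \cite{SZ}, call $t\ge1$ a \emph{regeneration time} if
\[
X_{t'}\cdot e_1<X_t\cdot e_1\le X_{t''}\cdot e_1\qquad\text{whenever }t'<t\le t''.
\]
Let $\tau_1<\tau_2<\cdots$ be these times, and let $\tau_0=0$. Because Proposition~\ref{conc} holds for every $a$, a crude bound on $\tau_1$ will be enough.

\begin{lemma}\label{tail}
For all $n\ge1$,
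\[
\PP(\tau_1>n)\le C\exp(-cn^{1/12})+Cn\beta^{-2}\exp(-c\beta^2n^{1/4}).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{wait}, $m_\lambda(x)\le n^{1/4}$ for all $|x|\le n$, except with probability $C\exp(-cn^{1/12})$. In such an environment, $N^1_n$ dominates a binomial variable with parameters $\lfloor n^{3/4}\rfloor$ and $1/2$. Hence
\begin{equation}\label{steps}
\PP(N^1_n<\sqrt n)\le C\exp(-cn^{1/12}).
\end{equation}

Define regeneration times for $S^1$ in the same way, and let $\sigma$ be the first of them. By \eqref{clock}, $\sigma\le N^1_n$ implies $\tau_1\le n$.

For an integer $s\ge1$, consider the times $t_j=(2j-1)s$, $1\le j\le s$. Call $t_j$ \emph{good} if the inequalities that define a regeneration of $S^1$ at $t_j$ hold for $t',t''\in[t_j-s,t_j+s]$. These events are independent. The walk $S^1$ is positive at all positive times with probability $\beta$. Applying this forwards and backwards from $t_j$, we see that $t_j$ is good with probability at least $\beta^2$.

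If a good $t_j$ is not a regeneration time, then $S^1$ has a nonpositive increment over an interval of some length $m>s$ that has $t_j$ as an endpoint. By Hoeffding's inequality, a given increment of this kind has probability at most $\exp(-\beta^2m/2)$. Therefore
\[
\PP(\sigma>2s^2)\le(1-\beta^2)^s+2s\sum_{m>s}\exp(-\beta^2m/2)\le Cs\beta^{-2}\exp(-\beta^2s/2).
\]
For $n\ge4$, take the largest $s$ with $2s^2\le\sqrt n$ and use \eqref{steps}. Smaller $n$ are covered by the constant.
\end{proof}

Let $G=\{X_n\cdot e_1\ge0\text{ for all }n\}$. By \eqref{clock}, $\PP(G)\ge\beta$. Put $\bP=\PP(\,\cdot\mid G)$.

\begin{proposition}\label{renew}
There are constants $\rho_i=\rho_i(\lambda,\ell)$ such that $N^i_n/n\to\rho_i$, $\PP$-almost surely, and
\[
\bigl|\bE N^i_n-\rho_in\bigr|\le C\beta^{-27}\qquad\text{for all }n\ge1 .
\]
\end{proposition}

\begin{proof}
We first check that the renewal structure of \cite{SZ} does not need ellipticity. By Lemma~\ref{tail}, $\tau_1$ is almost surely finite. Let $\pi$ be a possible value of $(X_0,\dots,X_{\tau_1})$, with endpoint $y$. This value occurs exactly when the walk begins with $\pi$ and afterwards stays in $\{x:x\cdot e_1\ge y\cdot e_1\}$. The quenched probability of $\pi$ involves only rows outside this half-space, and that of the continuation involves only rows inside it. So the annealed probability factorizes.

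Thus, under both $\PP$ and $\bP$, the path $X_{\tau_1+\cdot}-X_{\tau_1}$ has law $\bP$ and is independent of the path up to $\tau_1$. By iteration, the pieces of the path between consecutive $\tau_j$, $j\ge0$, are i.i.d.\ under $\bP$. By Lemma~\ref{tail},
\[
\bE\tau_1^2\le\beta^{-1}\EE\tau_1^2\le C\beta^{-1}+C\beta^{-3}\sum_{n\ge1}n^2\exp(-c\beta^2n^{1/4})\le C\beta^{-27}.
\]
The strong law now gives $N^i_n/n\to\rho_i=\bE N^i_{\tau_1}/\bE\tau_1$, almost surely under $\bP$ and hence under $\PP$.

Let $J=\min\{j:\tau_j>n\}$. By Wald's identity, $\bE[N^i_{\tau_J}-\rho_i\tau_J]=0$. The sequence $N^i_t-\rho_it$ changes by at most one at each step. Summing over the value of $\tau_{J-1}$, we obtain
\[
\bigl|\bE N^i_n-\rho_in\bigr|\le\bE[\tau_J-n]\le\sum_{m\ge0}\bE(\tau_1-m)_+\le\bE\tau_1^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{iid}}\label{seciid}

By \eqref{clock}, Proposition~\ref{renew} and the strong law for $S^i$, the velocity exists and
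\[
v_\lambda\cdot e_i=\lambda\ell_i\rho_i .
\]
It remains to prove that $\rho_i\to D_i$ as $\beta\to0$. Fix $\varepsilon\in(0,1)$, and set
\[
k=\lfloor\beta^{-1/2}\rfloor,\qquad K=\lceil\beta^{-28}\rceil,\qquad n=kK .
\]
By Proposition~\ref{conc} and a union bound, with $\cP$-probability $1-o(\beta)$,
\begin{equation}\label{allx}
|k^{-1}E^x_\omega N^i_k-D_i|\le\varepsilon\qquad\text{for all }|x|\le n .
\end{equation}

The rows $\omega(x,\cdot)$ and $\omega^\lambda(x,\cdot)$ differ by at most $\beta$ in total variation. So the laws of the first $k$ steps differ by at most $k\beta\le\sqrt\beta$. For small $\beta$, \eqref{allx} therefore implies the same bound for $\omega^\lambda$, with $2\varepsilon$ in place of $\varepsilon$.

Cut the first $n$ steps into $K$ blocks of length $k$. Every block starts within distance $n$ of the origin, so Azuma's inequality gives
\[
\PP\bigl(|N^i_n/n-D_i|>3\varepsilon\bigr)\le o(\beta)+2\exp(-\varepsilon^2K/2)=o(\beta).
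\]
Since $\PP(G)\ge\beta$, the same event has $\bP$-probability $o(1)$. By Proposition~\ref{renew},
\[
|\rho_i-D_i|\le\frac{C\beta^{-27}}{n}+\bE\Bigl|\frac{N^i_n}{n}-D_i\Bigr|\le3\varepsilon+o(1).
\]
All the bounds are uniform in $\ell$, and $\varepsilon$ is arbitrary. This proves the theorem. \qed

\section{Questions}

\begin{enumerate}
\item Does Corollary~\ref{corER} remain true if \eqref{M} is replaced by the existence of an invariant probability measure equivalent to $\cP$ for the unperturbed walk?
\item Which rate of mixing restores \eqref{ER} for a field that is not along an axis?
\item Our proofs rely on linear martingales, so they do not settle Guo's fourth question for unbalanced i.i.d.\ environments. Is there a substitute for \eqref{dens} in that setting?
\end{enumerate}

\end{document}
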